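\documentclass{article}
\usepackage{amsthm,amsmath,amsfonts,geometry,enumerate,hyperref}

\def \W {\mathcal{W}}
\def \N {\mathcal{N}}
\def \V {\mathcal{V}}
\def \XX {\mathcal{X}}
\def \FF {\mathbb{F}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\title{A short proof that asymptotic shrinkers are tangent flows at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chan, Ma, and Zhang proved that if the Type I blow-downs of an ancient Ricci flow converge smoothly around $\ell$-centers, then the limit is a Ricci shrinker, its entropy is the limit of the Nash entropy, and it is Bamler's tangent flow at infinity. We give a short proof of this theorem. The main step is an energy estimate showing that the integrand of the reduced volume is asymptotically a constant multiple of the conjugate heat kernel. We need no uniform Gaussian bound, no $H_n$-centers, and no structure theory of limit flows.
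\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

There are two standard ways to blow down an ancient Ricci flow. Perelman \cite[Proposition 11.2]{Per02} rescales around points where the reduced distance is bounded, and shows that a $\kappa$-solution then converges smoothly to a shrinking soliton, its asymptotic shrinker. Naber \cite{N10} treated Type I flows, and Cheng and Zhang \cite{CZ20} showed that local geometric bounds around those points suffice. Bamler \cite{Bam20b,Bam20c} instead rescales the flow together with a conjugate heat kernel. His limit, a tangent flow at infinity, always exists, but only in the weak sense of $\FF$-convergence. Chan, Ma, and Zhang \cite{CMZ21} proved that the two constructions agree as soon as the first has a smooth limit. We give a short proof of their theorem.

In this paper $(M^n,g(t))_{t\in(-\infty,0]}$ is a complete, connected Ricci flow with
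\begin{equation}\label{curv}
\sup_{M\times[s,0]}|{\Rm}|<\infty\quad\text{for every } s<0.
\end{equation}
We fix $p_0\in M$. The reduced distance $\ell$, the reduced volume $\V$, the Nash entropy $\N$, and the conjugate heat kernel $d\nu_t=(4\pi|t|)^{-n/2}e^{-f}dg_t$ are all based at $(p_0,0)$; see section 2. The hypothesis of \cite{CMZ21} is the following.

\medskip
\noindent\textbf{Assumption B:} There are scales $\tau_i\nearrow\infty$ and points $p_i\in M$ with $\ell\leq n/2$ at $(p_i,-\tau_i)$, such that the flows $g_i(t):=\tau_i^{-1}g(\tau_it)$ satisfy
\[
(M,g_i(t),p_i)_{t\in[-2,-1]}\longrightarrow(M_\infty,g_\infty(t),p_\infty)_{t\in[-2,-1]}
\]
in the smooth Cheeger-Gromov-Hamilton sense, where the limit is a smooth complete Ricci flow.
\medskip

No curvature bound is imposed on the limit. We write $\ell_i$, $f_i$, $\nu^i_t$ for the objects $\ell$, $f$, $\nu_t$ of the flow $g_i$. Thus $\ell_i(x,t)=\ell(x,\tau_it)$, $f_i(x,t)=f(x,\tau_it)$, and $\nu^i_t=\nu_{\tau_it}$.

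\begin{Theorem}[{\cite[Theorem 1.1]{CMZ21}}]\label{main}
Assume (\ref{curv}) and Assumption B.
\begin{enumerate}[(1)]
\item $(M_\infty,g_\infty(t))_{t\in[-2,-1]}$ is the canonical form of a Ricci shrinker. It is an asymptotic shrinker in the sense of Perelman: along a subsequence, $\ell_i$ converges to a shrinker potential $\ell_\infty$ on $M_\infty\times[-2,-1)$, in $C^{0,\alpha}_{\rm loc}$ for every $\alpha<1$ and weakly-$*$ in $W^{1,\infty}_{\rm loc}$.
\item If $\mu_\infty$ is the entropy of this shrinker, then $\lim_{\tau\to\infty}\N(\tau)=\inf_{\tau>0}\N(\tau)=\mu_\infty$.
\item Up to isometry, every subsequential $\FF$-limit of $\big((M,g_i(t))_{t\in[-2,-1]},(\nu^i_t)_{t\in[-2,-1]}\big)$ has the form
\[
\big((M_\infty,g_\infty(t))_{t\in[-2,-1]},(\nu^\infty_t)_{t\in[-2,-1)}\big),
\]
where $d\nu^\infty_t=(4\pi|t|)^{-n/2}e^{-f_\infty}dg_{\infty,t}$ is a conjugate heat flow and $f_\infty$ is a shrinker potential.
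\end{enumerate}
\end{Theorem}

The proof in \cite{CMZ21} treats $\ell$ and $f$ separately. It takes (1) from \cite{CZ20}. It then bounds the Nash entropy, extends Bamler's Gaussian estimate and the logarithmic Sobolev inequality of Hein and Naber to its noncompact setting, compares $\ell$-centers with $H_n$-centers, and derives the soliton equation a second time, for the limit of $f_i$. Part (3) also needs a compactness theorem for heat kernels in all four variables. Several of these steps can now be quoted from Bamler's theory \cite{Bam20c}, \cite[Appendix A]{Bam21}, but that theory is much deeper than Theorem \ref{main}. We instead compare $\ell$ and $f$ directly, by an estimate which does not require Assumption B.

\begin{Theorem}\label{energy}
Assume (\ref{curv}), and let $h:=e^{f-\ell}$ be the ratio of the integrand of the reduced volume to the conjugate heat kernel. Then
\[
\int_0^\infty\!\!\int_M|\nabla h|^2\,d\nu_{-\tau}\,d\tau\leq1
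\qquad\text{and}\qquad
\int_0^\infty\!\!\int_M\big(h-\V(\tau)\big)^2\,d\nu_{-\tau}\,\frac{d\tau}{2\tau}\leq1.
\]
\end{Theorem}

Both integrals are scale invariant, so $f-\ell$ is constant on the blow-down limit. A single function then solves both the Hamilton-Jacobi equation of $\ell$ and the conjugate heat equation of $f$, and this forces the soliton equation. That gives (1), together with the soliton assertion in (3). The Poincar\'e inequality prevents mass and entropy from escaping to infinity, which gives (2). Finally, the soliton potential is a barrier for the heat equation, and the $\FF$-convergence follows from the maximum principle.

\medskip
\noindent\textbf{Remarks:}
\begin{enumerate}
\item The proof also shows that $f_\infty=\ell_\infty+\mu_\infty$ and $\mu_\infty=\lim_{\tau\to\infty}\log\V(\tau)$. The second identity is due to Xu \cite{Xu17} for Type I flows, to Zhang \cite{Zh20} for $\kappa$-solutions, and to \cite{CMZ21} under Assumption B; see also \cite{MZ21}.
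\item Theorem \ref{energy} is the familiar $L^2$ energy inequality for the ratio of a subsolution to a solution. We have not seen it applied to the reduced distance. Several other ideas below are borrowed, although we include their proofs. The step from the two equations to the soliton equation is Perelman's, and the local bounds for $\ell$ are those of \cite[Proposition 5.1]{CZ20}. The Poincar\'e inequality is from \cite{HN14}, and it is applied to $f$ in \cite[Proposition 5.13]{Bam20a} and \cite[Section 4]{CMZ21}. The barrier is used by Li and Wang \cite{LW20}. The glued spaces of section 6 follow \cite[Section 6]{CMZ21}, and heat flows of nearby metrics on a closed manifold are compared through a Hessian bound in \cite{CMZ22}.
\end{enumerate}

Section 2 collects the standard facts that we use. Theorem \ref{energy} is proved in section 3. Parts (1), (2), and (3) of Theorem \ref{main} are proved in sections 4, 5, and 6, respectively.

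\section{Preliminaries}

We write $\tau=-t$, $\Box=\partial_t-\Delta$, and $\Box^*=\partial_\tau-\Delta+R$.

\subsection{Heat kernel and the Poincar\'e inequality}

Let $K(x,t\,|\,y,s)$ be the minimal heat kernel of the flow, that is, the increasing limit of the Dirichlet heat kernels of an exhaustion \cite[Chapter 24]{RFV3}. Put
\[
d\nu_{x,t|s}:=K(x,t\,|\,\cdot,s)\,dg_s,\qquad P_{s,t}\phi(x):=\int\phi\,d\nu_{x,t|s}.
\]
On any Ricci flow, these measures have mass at most one and satisfy the reproduction formula $P_{t,t'}P_{s,t}=P_{s,t'}$. If $\phi$ is bounded and continuous, then $P_{s,t}\phi$ solves the heat equation with initial value $\phi$. Under (\ref{curv}) the maximum principle holds for bounded subsolutions \cite[Chapter 12]{RFV2}, so that $\nu_{x,t|s}$ is a probability measure and $R\geq0$. We set
\[
u:=K(p_0,0\,|\,\cdot,\cdot)=(4\pi\tau)^{-n/2}e^{-f},\qquad \nu_t:=\nu_{p_0,0|t}.
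\]

\begin{Lemma}\label{poincare}
Let $s<t\leq0$. If $\phi$ is bounded and $1$-Lipschitz for $g(s)$, then $P_{s,t}\phi$ is $1$-Lipschitz for $g(t)$. For every locally Lipschitz $\phi$,
\begin{equation}\label{poin}
\int_M\int_M\big(\phi(x)-\phi(y)\big)^2\,d\nu_s(x)\,d\nu_s(y)\leq4|s|\int_M|\nabla\phi|^2\,d\nu_s.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\phi\in C^\infty_c(M)$ and $a=P_{s,t}\phi$. The function $|\nabla a|^2$ is bounded, by the Bernstein-Shi estimate, and $\Box|\nabla a|^2=-2|\nabla^2a|^2$. Hence $|\nabla a|^2\leq P_{s,t}|\nabla\phi|^2$. It follows that
\[
P_{s,t}(\phi^2)-a^2-2(t-s)P_{s,t}|\nabla\phi|^2
\]
is a bounded subsolution which vanishes at $t=s$. Its nonpositivity at $(p_0,0)$ is (\ref{poin}). Both assertions extend to bounded $\phi$ by cutting off and mollifying. For unbounded $\phi$, truncate and use monotone convergence in (\ref{poin}).
\end{proof}

\subsection{Nash entropy}

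The Nash entropy and Perelman's entropy are
\[
\N(\tau):=\int_Mf\,d\nu_{-\tau}-\frac n2,\qquad \W(\tau):=\int_M\big(\tau(|\nabla f|^2+R)+f-n\big)\,d\nu_{-\tau}.
\]
It is classical that $\W$ is finite and nonincreasing, and that $\N(\tau)=\frac1\tau\int_0^\tau\W$; see \cite{Per02,HN14} and, for noncompact flows, \cite{CTY11,MZ21}. So $\N$ is nonincreasing and $\W\leq\N$. Since $R\geq0$, the last inequality gives
\begin{equation}\label{fisher}
\int_M|\nabla f|^2\,d\nu_{-\tau}\leq\frac n{2\tau}.
\end{equation}
We also use a pointwise identity \cite[Proposition 9.1]{Per02}. On any Ricci flow, if $u=(4\pi\tau)^{-n/2}e^{-f}$ satisfies $\Box^*u=0$, then
\begin{equation}\label{identity}
\Box^*\Big(\big(\tau(2\Delta f-|\nabla f|^2+R)+f-n\big)u\Big)=-2\tau\Big|\Ric+\nabla^2f-\frac g{2\tau}\Big|^2u.
\end{equation}

\subsection{Reduced distance}

We regard the reduced distance as a function on space-time:
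\[
\ell(x,-\tau):=\frac1{2\sqrt\tau}\inf_\gamma\int_0^\tau\sqrt\sigma\,\big(|\gamma'|^2+R\big)\,d\sigma\geq0.
\]
Here $\gamma$ runs from $p_0$ to $x$, and the integrand is computed with $g(-\sigma)$. Put $w:=(4\pi\tau)^{-n/2}e^{-\ell}$ and $\V(\tau):=\int_Mw\,dg_{-\tau}$. The following facts are Perelman's \cite[Section 7 and Corollary 9.5]{Per02}; for noncompact flows see \cite{Ye08,CTY11}.

\begin{Proposition}\label{ell}
\begin{enumerate}[(1)]
\item Minimizers $\gamma$ exist and satisfy $\nabla_{\gamma'}\gamma'=\frac12\nabla R-\frac1{2\sigma}\gamma'-2\Ric(\gamma')$.
\item $\ell$ is locally Lipschitz. Almost everywhere, $\nabla\ell=\gamma'(\tau)$ and
\begin{equation}\label{HJ}
2\partial_\tau\ell+|\nabla\ell|^2-R+\frac\ell\tau=0.
\end{equation}
\item $\Box^*w\leq0$ in the sense of distributions, $w\leq u$, and $\V$ is nonincreasing.
\end{enumerate}
\end{Proposition}

\subsection{Ricci shrinkers}

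A shrinker potential at scale $\tau$ on a complete manifold is a function $f$ with $\Ric+\nabla^2f=g/(2\tau)$. It is a proper function \cite[Theorem 1.1]{CZ10}. If $f$ is normalized by $\int(4\pi\tau)^{-n/2}e^{-f}dg=1$, then the constant $f-\tau(|\nabla f|^2+R)$ is the entropy of the shrinker. The canonical form is the Ricci flow $\frac{|t|}\tau\theta_t^*g$, $t<0$, where $\theta_t$ is the flow of $\frac\tau{|t|}\nabla f$ with $\theta_{-\tau}=\mathrm{id}$.

\subsection{Metric flow pairs and the $\FF$-distance}

A metric flow \cite[Definition 3.2]{Bam20b} consists of complete separable metric spaces $\XX_t$ and probability measures $\nu_{x,t|s}$ on $\XX_s$, for $x\in\XX_t$ and $s\leq t$. These must satisfy $\nu_{x,t|t}=\delta_x$, the reproduction formula, and the following gradient property, in which $\Phi(x)=(4\pi)^{-1/2}\int_{-\infty}^xe^{-y^2/4}dy$.
\begin{enumerate}
\item[(G)] Let $s<t$ and $T\geq0$, and let $\phi:\XX_s\to[0,1]$ be measurable. If $T>0$, assume that $\phi=\Phi\circ\psi$ with $\psi$ a $T^{-1/2}$-Lipschitz function. Then $P_{s,t}\phi$ is constant, or is $\Phi$ composed with a $(T+t-s)^{-1/2}$-Lipschitz function.
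\end{enumerate}
As Theorem \ref{main}(3) presupposes, a Ricci flow satisfying (\ref{curv}) is a metric flow \cite[Theorem 3.1]{MZ21}, \cite[Appendix A]{Bam21}. A conjugate heat flow is a family of probability measures with $\mu_s=\int\nu_{x,t|s}\,d\mu_t(x)$. A metric flow pair over an interval $I$ is a metric flow together with a conjugate heat flow of full support, both defined at almost every time in $I$.

The $\FF$-distance between two pairs is the infimum of all $r>0$ with the following property. Outside a set of times of measure at most $r^2$, there are metric spaces $Z_t$ containing isometric copies of $\XX^1_t$ and $\XX^2_t$, and couplings $q_t$ of $\mu^1_t$ and $\mu^2_t$, such that
\begin{equation}\label{Fdist}
\int\dist^{Z_s}_{W_1}\big(\nu^1_{y,t|s},\nu^2_{x,t|s}\big)\,dq_t(y,x)\leq r\quad\text{for all }s\leq t.
\end{equation}
Here $\dist_{W_1}(\alpha,\beta)$ is the supremum of $\int\phi\,d(\alpha-\beta)$ over bounded $1$-Lipschitz $\phi$. The $\FF$-distance is a metric on the set of pairs, taken modulo isometries defined at almost every time \cite[Section 5]{Bam20b}.

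\section{An energy estimate for the reduced distance}

\begin{proof}[Proof of Theorem \ref{energy}]
By Proposition \ref{ell}, $h=w/u$ is locally Lipschitz and $0<h\leq1$. Put $D:=\partial_\tau+\nabla f\cdot\nabla$. In this proof, $\iint$ denotes integration over $M\times(-\infty,0)$ against $d\nu_{-\tau}\,d\tau$. Let $\psi\geq0$ be Lipschitz with compact support in space-time. Testing $\Box^*u=0$ with $\psi$ gives
\begin{equation}\label{transport}
\iint D\psi=0.
\end{equation}
Next we test $\Box^*(hu)\leq0$ with $\psi$, test $\Box^*u=0$ with $h\psi$, and subtract. The result is
\begin{equation}\label{weak}
\iint\big(\psi\,Dh+\nabla\psi\cdot\nabla h\big)\leq0.
\end{equation}
Let $0\leq\eta\leq1$ be a Lipschitz cut-off function. Take $\psi=2\eta^2h$ in (\ref{weak}) and $\psi=\eta^2h^2$ in (\ref{transport}). Then
\[
2\iint\eta^2|\nabla h|^2\leq\iint\big(h^2D(\eta^2)-4\eta h\,\nabla\eta\cdot\nabla h\big).
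\]
The last term is at most $\eta^2|\nabla h|^2+4|\nabla\eta|^2$. Therefore
\[
\iint\eta^2|\nabla h|^2\leq\iint\Big(\big(\partial_\tau(\eta^2)\big)_++2|\nabla f||\nabla\eta|+4|\nabla\eta|^2\Big).
\]

Choose $\eta=\chi(\tau)\zeta(x)$. Here $\chi\in C_c^\infty(0,\infty)$ rises from $0$ to $1$ and then falls to $0$, while $\zeta$ is a compactly supported cut-off which equals $1$ on $B_{g(0)}(p_0,A)$ and is $A^{-1}$-Lipschitz for $g(0)$. The first term on the right contributes at most $\int((\chi^2)')_+\,d\tau=1$. By (\ref{curv}), we have $|\nabla\eta|\leq C_\chi/A$. So by (\ref{fisher}) the other two terms tend to zero as $A\to\infty$. Letting $\chi\nearrow1$ proves the first estimate. The second follows from (\ref{poin}), because $\int_Mh\,d\nu_{-\tau}=\V(\tau)$.
\end{proof}

\section{The shrinker structure of the limit}

From now on Assumption B is in force. It provides open sets $U_i$ exhausting $M_\infty$ and embeddings $\Psi_i:U_i\to M$, with $\Psi_i(p_\infty)=p_i$, such that $\Psi_i^*g_i\to g_\infty$ smoothly on compact subsets of $M_\infty\times[-2,-1]$. We usually suppress the pull-back by $\Psi_i$, and we write $u_i=(4\pi\tau)^{-n/2}e^{-f_i}$ and $h_i=e^{f_i-\ell_i}$.

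\begin{Lemma}\label{local}
On each compact $Q\subset M_\infty\times[-2,-1)$, for all large $i$, the functions $f_i$ are uniformly bounded in every $C^k$, and the functions $\ell_i$ are uniformly bounded and uniformly Lipschitz.
\end{Lemma}

\begin{proof}
Let $(x,-\tau)\in Q$. Extend a minimizer ending at $(p_i,-1)$ by the image under $\Psi_i$ of a minimal $g_\infty(-1)$-geodesic from $p_\infty$ to $x$, parametrized by $[1,\tau]$. Since $\tau-1$ is bounded below on $Q$, this test curve gives $\ell_i\leq C$. Hence $u_i\geq C^{-1}$, by Proposition \ref{ell}(3). On the other hand, $u_i$ is a positive solution of mass one to a parabolic equation whose coefficients converge locally smoothly. The local mean value inequality \cite[Theorem 25.2]{RFV3} and interior estimates bound $u_i$ and all its derivatives. This proves the assertion about $f_i$.

Now let $\gamma$ be a minimizer ending at $(x,-\tau)$. Since $R\geq0$,
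\[
\int_1^\tau|\gamma'|^2\,d\sigma\leq2\sqrt\tau\,\ell_i(x,-\tau)\leq C.
\]
By the Cauchy-Schwarz inequality there is $\delta>0$, depending only on $Q$, such that $\gamma([\tau-\delta,\tau])$ lies in the image under $\Psi_i$ of a fixed compact set. There Proposition \ref{ell}(1) gives $\big|\frac d{d\sigma}|\gamma'|^2\big|\leq C(1+|\gamma'|^2)$. So $|\gamma'|^2$ has bounded integral and bounded variation on $[\tau-\delta,\tau]$, and thus $|\gamma'(\tau)|\leq C$. This bounds $|\nabla\ell_i|$ almost everywhere, and (\ref{HJ}) then bounds $|\partial_\tau\ell_i|$.
\end{proof}

We pass to a subsequence along which $f_i\to f_\infty$ locally smoothly on $M_\infty\times[-2,-1)$, and $\ell_i\to\ell_\infty$ in the topologies of Theorem \ref{main}(1). Then $u_\infty:=(4\pi\tau)^{-n/2}e^{-f_\infty}$ satisfies $\Box^*u_\infty=0$. Put $d\nu_t^\infty:=u_\infty\,dg_{\infty,t}$ and $V_\infty:=\lim_{\tau\to\infty}\V(\tau)$.

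\begin{Proposition}\label{soliton}
We have $V_\infty>0$ and $f_\infty=\ell_\infty+\log V_\infty$. Moreover, on $M_\infty\times[-2,-1)$,
\begin{equation}\label{sol}
\Ric+\nabla^2\ell_\infty=\frac{g_\infty}{2\tau},\qquad\tau\big(|\nabla\ell_\infty|^2+R\big)=\ell_\infty,\qquad\partial_t\ell_\infty=|\nabla\ell_\infty|^2.
\end{equation}
\end{Proposition}

\begin{proof}
The integrals of Theorem \ref{energy} converge, so their parts over $[\tau_i,2\tau_i]$ tend to zero. After rescaling, this says that
\[
\int_1^2\!\!\int_M\Big(|\nabla h_i|^2+\big(h_i-\V(\tau_i\tau)\big)^2\Big)\,d\nu^i_{-\tau}\,d\tau\longrightarrow0.
\]
Since $u_i$ is locally bounded below, $h_i\to V_\infty$ and $\nabla h_i\to0$ in $L^2_{\rm loc}$. But $h_i\to e^{f_\infty-\ell_\infty}$ locally uniformly. Hence $V_\infty>0$ and $\ell_\infty=f_\infty-\log V_\infty$, which is smooth. Furthermore,
\[
\nabla\ell_i=\nabla f_i-h_i^{-1}\nabla h_i\longrightarrow\nabla\ell_\infty\quad\text{strongly in }L^2_{\rm loc}.
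\]
So (\ref{HJ}) passes to the limit in the sense of distributions, and $\ell_\infty$ solves it classically.

As $\ell_\infty$ differs from $f_\infty$ by a constant, $(4\pi\tau)^{-n/2}e^{-\ell_\infty}$ solves the conjugate heat equation; that is,
\[
\partial_\tau\ell_\infty=\Delta\ell_\infty-|\nabla\ell_\infty|^2+R-\frac n{2\tau}.
\]
Eliminating $\partial_\tau\ell_\infty$ by (\ref{HJ}), we obtain
\begin{equation}\label{vzero}
\tau\big(2\Delta\ell_\infty-|\nabla\ell_\infty|^2+R\big)+\ell_\infty-n=0.
\end{equation}
Now (\ref{identity}), applied to $\ell_\infty$, gives the first equation of (\ref{sol}). Its trace is $\tau(\Delta\ell_\infty+R)=n/2$, which turns (\ref{vzero}) into the second. The third follows from the second and (\ref{HJ}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
It remains to identify the canonical form, including at $t=-1$. By (\ref{sol}), $\ell_\infty(\cdot,t)$ is at least the proper function $\ell_\infty(\cdot,-2)$, and $\ell_\infty$ is constant along the integral curves of $-\nabla\ell_\infty$. This time-dependent field therefore generates diffeomorphisms $\xi_t$, $t\in[-2,-1)$, with $\xi_{-2}=\mathrm{id}$. The soliton equation gives $\partial_t(\xi_t^*g_\infty)=-\xi_t^*g_\infty/|t|$. With $\theta_t:=\xi_t^{-1}$ we get
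\[
g_\infty(t)=\tfrac{|t|}2\,\theta_t^*g_\infty(-2),\qquad\ell_\infty(\cdot,t)=\ell_\infty(\cdot,-2)\circ\theta_t,
\]
and so $\theta_t$ is the flow of $\frac2{|t|}\nabla\ell_\infty(\cdot,-2)$. This is the canonical form. It is smooth for all $t<0$, so by continuity it agrees with $g_\infty$ at $t=-1$ as well.
\end{proof}

\section{Convergence of the Nash entropy}

We fix $J=[-2,b]$ with $b<-1$, and write $\dist_{i,t}$ for the distance of $g_i(t)$.

We first recall a consequence of completeness. For $t$ near $t_0$ we have $g_\infty(t)\geq\frac14g_\infty(t_0)$ on the compact ball $\bar B_{\infty,t_0}(p_\infty,2r)$, which therefore contains $B_{\infty,t}(p_\infty,r)$. So the balls $B_{\infty,t}(p_\infty,r)$, $t\in[-2,-1]$, all lie in one compact set. By the smooth convergence, for each $r$ there is then a compact $\Omega\subset M_\infty$ with $B_{i,t}(p_i,r)\subset\Psi_i(\Omega)$ for all $t\in[-2,-1]$ and all large $i$. In particular $\Psi_i^*\dist_{i,t}\to\dist_{\infty,t}$ uniformly on compact sets, uniformly in $t$.

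\begin{Lemma}\label{tight}
There is a constant $C$ such that, for all $t\in J$ and for $i$ large or $i=\infty$,
\begin{equation}\label{moment}
\int\big(f_i^2+|\nabla f_i|^2+\dist_{i,t}^2(p_i,\cdot)\big)\,d\nu^i_t\leq C.
\end{equation}
For each $\varepsilon>0$ there is a compact $\Omega\subset M_\infty$ such that $\nu^\infty_t(\Omega)\geq1-\varepsilon$ and $\nu^i_t(\Psi_i(\Omega))\geq1-\varepsilon$ for all $t\in J$ and all large $i$. Each $\nu^\infty_t$ is a probability measure.
\end{Lemma}

\begin{proof}
Let $S$ be the image under $\Psi_i$ of a fixed closed ball about $p_\infty$. By Lemma \ref{local}, $\nu^i_t(S)\geq c>0$. Let $\phi$ be either $f_i(\cdot,t)$ or $\dist_{i,t}(p_i,\cdot)$. In both cases $\sup_S|\phi|\leq C$ and, using (\ref{fisher}), $\int|\nabla\phi|^2d\nu^i_t\leq C$. Integrate $\phi(x)^2\leq2(\phi(x)-\phi(y))^2+2\phi(y)^2$ over $x\in M$ and $y\in S$. By (\ref{poin}),
\[
c\int_M\phi^2\,d\nu^i_t\leq16\int_M|\nabla\phi|^2\,d\nu^i_t+2\sup_S\phi^2\leq C.
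\]
This proves (\ref{moment}) for finite $i$, and Fatou's lemma gives it for $i=\infty$. The remaining assertions follow from Chebyshev's inequality and the locally uniform convergence of $u_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Since $\nu^\infty_t$ has mass one, $f_\infty$ is a normalized potential. By Proposition \ref{soliton}, the entropy of the shrinker is
\[
\mu_\infty=f_\infty-\tau\big(|\nabla f_\infty|^2+R\big)=f_\infty-\ell_\infty=\log V_\infty.
\]
We work at $t=-2$. With $\Omega$ as in Lemma \ref{tight}, the Cauchy-Schwarz inequality bounds the integral of $|f_i|$ outside $\Psi_i(\Omega)$ by $C\sqrt\varepsilon$, and likewise for $i=\infty$. Hence
\[
\N(2\tau_i)+\frac n2=\int_Mf_i\,d\nu^i_{-2}\longrightarrow\int_{M_\infty}f_\infty\,d\nu^\infty_{-2}=\mu_\infty+\int_{M_\infty}\ell_\infty\,d\nu^\infty_{-2}.
\]
By (\ref{sol}) we have $\tau\Delta u_\infty=(\ell_\infty-\frac n2)u_\infty$. Both $\nabla u_\infty$ and $\Delta u_\infty$ are integrable, by (\ref{moment}), so cut-off functions with small gradient give $\int\Delta u_\infty\,dg_\infty=0$. Thus $\int\ell_\infty\,d\nu^\infty_{-2}=n/2$ and $\N(2\tau_i)\to\mu_\infty$. The monotonicity of $\N$ completes the proof.
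\end{proof}

\section{From smooth convergence to $\FF$-convergence}

We keep $J=[-2,b]$. A superscript $i$ or $\infty$ on $P_{s,t}$ and $\nu_{x,t|s}$ indicates the flow. By (\ref{sol}), the function
\[
F:=\tau\ell_\infty+\tfrac n2(t+2)\geq\ell_\infty(\cdot,-2)\geq0
\]
satisfies $\Box F=0$ on $M_\infty$. Its sublevel sets $Q_\Lambda:=\{F\leq\Lambda\}\subset M_\infty\times J$ are compact.

\begin{Lemma}\label{barrier}
Let $s\in J$, $\Lambda>0$, and $A,\delta\geq0$. Let $z$ be continuous on $Q_\Lambda\cap\{t\geq s\}$ and smooth for $t>s$. If $z\leq A$, $z(\cdot,s)\leq\delta$, and $\Box z\leq\delta(t-s)^{-1/2}$ there, then $z\leq3\delta+AF/\Lambda$.
\end{Lemma}

\begin{proof}
The function $z-\delta-2\delta\sqrt{t-s}-AF/\Lambda$ is a subsolution on a compact region. It is nonpositive where $t=s$ and where $F=\Lambda$. Apply the maximum principle, and note that $t-s\leq1$.
\end{proof}

Taking $z=1-P^\infty_{s,t}1$, $\delta=0$, and $\Lambda\to\infty$, we see that each $\nu^\infty_{x,t|s}$ is a probability measure. The minimality of the heat kernel gives $\nu^\infty_s\geq\int\nu^\infty_{x,t|s}\,d\nu^\infty_t(x)$. Both sides have mass one, so they are equal, and $(\nu^\infty_t)$ is a conjugate heat flow.

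Next we place the time-slices in common metric spaces. Choose compact sets $\Omega_i\subset U_i$ which contain $p_\infty$ and exhaust $M_\infty$ so slowly that
\[
\delta_i:=\frac1i+\sup_{t\in[-2,-1]}\ \sup_{\Omega_i\times\Omega_i}\big|\Psi_i^*\dist_{i,t}-\dist_{\infty,t}\big|\longrightarrow0.
\]
Let $Z^i_t$ be the disjoint union of $(M,\dist_{i,t})$ and $(M_\infty,\dist_{\infty,t})$, where for $y\in M$ and $x\in M_\infty$ we set
\[
\dist(y,x):=\delta_i+\inf_{x'\in\Omega_i}\big(\dist_{i,t}(y,\Psi_i(x'))+\dist_{\infty,t}(x',x)\big).
\]
The choice of $\delta_i$ ensures the triangle inequality, and $\dist(\Psi_i(x),x)=\delta_i$ for $x\in\Omega_i$.

\begin{Proposition}\label{compare}
Let $A>0$ and let $\Omega\subset M_\infty$ be compact. Then
\[
\big|P^i_{s,t}\phi(\Psi_i(x))-P^\infty_{s,t}\phi(x)\big|\longrightarrow0,
\]
uniformly over $x\in\Omega$, over $s\leq t$ in $J$, and over $1$-Lipschitz functions $\phi:Z^i_s\to[-A,A]$.
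\end{Proposition}

\begin{proof}
Fix $\Lambda$ with $\Omega\times J\subset Q_\Lambda$. For large $i$, put $a:=(P^i_{s,t}\phi)\circ\Psi_i$ and $z:=a-P^\infty_{s,t}\phi$ on $Q_\Lambda\cap\{t\geq s\}$. Then $|z|\leq2A$ and $|z(\cdot,s)|\leq\delta_i$. By Lemma \ref{poincare}, $|\nabla a|_{g_i}\leq1$ wherever $a$ is defined. Interior estimates for $\nabla a$, on parabolic cylinders of radius comparable to $\sqrt{t-s}$, give $|\nabla^2a|\leq C(t-s)^{-1/2}$ on $Q_\Lambda$, with $C$ independent of $i$, $s$, and $\phi$. Since $g_i\to g_\infty$ in $C^1$ on $Q_\Lambda$,
\[
|\Box_{g_\infty}z|=|(\Delta_{g_i}-\Delta_{g_\infty})a|\leq\delta_i'\,(t-s)^{-1/2},
\]
where $\delta_i'\to0$ is also independent of $s$ and $\phi$. Lemma \ref{barrier}, applied to $\pm z$, yields
\[
|z|\leq3(\delta_i+\delta_i')+2AF/\Lambda.
\]
Let $i\to\infty$ and then $\Lambda\to\infty$.
\end{proof}

\begin{Lemma}\label{metricflow}
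$\big((M_\infty,g_\infty(t)),(\nu^\infty_t)\big)_{t\in[-2,-1)}$ is a metric flow pair over $[-2,-1]$.
\end{Lemma}

\begin{proof}
Only (G) remains to be checked. Let $T>0$ and $\phi=\Phi\circ\psi$. Extend $\psi$ from $M_\infty$ to $Z^i_s$ with the same Lipschitz constant. By (G) for $g_i$, the function $\Phi^{-1}\circ P^i_{s,t}\phi$ is $(T+t-s)^{-1/2}$-Lipschitz. This bound passes to the limit by Proposition \ref{compare}, applied to a constant multiple of $\phi$. The case $T=0$ follows, because every measurable $\phi:M_\infty\to[0,1]$ is an almost everywhere limit of Lipschitz functions with values in compact subintervals of $(0,1)$, and each of these is admissible for some $T>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Start with any $\FF$-convergent subsequence, and refine it as in section 4. We estimate the integral in (\ref{Fdist}) for $s\leq t$ in $J$.

Given $\varepsilon>0$, let $\Omega$ be as in Lemma \ref{tight}. Let $m_t$ be the measure on $\Omega$ whose density is the smaller of the densities of $\Psi_i^*\nu^i_t$ and $\nu^\infty_t$. For large $i$ and all $t\in J$, its mass $|m_t|$ is at least $1-2\varepsilon$. Then
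\[
q_t:=(\Psi_i,\mathrm{id})_*m_t+\frac{(\nu^i_t-\Psi_{i*}m_t)\otimes(\nu^\infty_t-m_t)}{1-|m_t|}
\]
is a coupling of $\nu^i_t$ and $\nu^\infty_t$. (The second term is omitted if $|m_t|=1$.)

Let $\rho$ be the distance from $p_\infty$ in $Z^i_s$, and let $A>0$. A $1$-Lipschitz function vanishing at $p_\infty$ differs from its truncation at $\pm A$ by at most $\rho^2/A$. So any two probability measures on $Z^i_s$ satisfy
\[
\dist_{W_1}(\alpha,\beta)\leq\sup_{\operatorname{Lip}\phi\leq1,\ |\phi|\leq A}\int\phi\,d(\alpha-\beta)+\frac1A\int\rho^2\,d(\alpha+\beta).
\]
Take $\alpha=\nu^i_{y,t|s}$ and $\beta=\nu^\infty_{x,t|s}$, and integrate against $q_t(y,x)$. The supremum never exceeds $2A$, and by Proposition \ref{compare} it tends to zero uniformly on the graph of $\Psi_i$ over $\Omega$. Since $\nu^i$ and $\nu^\infty$ are conjugate heat flows, the last term integrates to $A^{-1}\int\rho^2\,d(\nu^i_s+\nu^\infty_s)$. By (\ref{moment}) this is at most $C/A$, where $C$ depends only on $J$. Therefore
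\[
\limsup_{i\to\infty}\ \sup_{s\leq t\text{ in }J}\ \int\dist^{Z^i_s}_{W_1}\big(\nu^i_{y,t|s},\nu^\infty_{x,t|s}\big)\,dq_t(y,x)\leq4A\varepsilon+\frac CA.
\]
The right-hand side is as small as we like if we choose first $A$ and then $\varepsilon$. The omitted set of times $(b,-1]$ has arbitrarily small measure. So the subsequence $\FF$-converges to the pair of Lemma \ref{metricflow}, uniformly over compact subintervals of $[-2,-1)$. Since the $\FF$-distance is a metric, this pair is the given $\FF$-limit. By Proposition \ref{soliton}, $f_\infty$ is a shrinker potential.
\end{proof}

\noindent\textbf{Remark:} An $\FF$-limit is an equivalence class. Bamler's compactness theorem selects the representative which is $H_n$-concentrated and future continuous, and this is unique up to an isometry defined at every time \cite[Section 4]{Bam20b}. Our pair is that representative. Indeed, $H_n$-concentration is the inequality
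\[
\iint\dist_s^2\,d\nu_{x,t|s}\,d\nu_{y,t|s}\leq\dist_t^2(x,y)+H_n(t-s).
\]
It passes from $g_i$ to $g_\infty$ if we apply Proposition \ref{compare} to $\min\{\dist,A\}^2$ in each variable and let $A\to\infty$. By Bamler's criterion, the flow is then continuous if $t\mapsto\iint\dist_{\infty,t}\,d\nu_t^\infty\,d\nu_t^\infty$ is continuous. By self-similarity, this function is a constant multiple of $\sqrt{|t|}$.

\end{document}
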